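\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Lat}{\mathfrak{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Cyclotomic fields of definition for rigid $G$-local systems
and rigid Stokes data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every connected reductive group $G$, a rigid $G$-local
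system on the punctured projective line with quasi-unipotent local monodromy
has its traces in an explicit cyclotomic field. We obtain corresponding results
for the Stokes data of rigid irregular $G$-connections, for rigid tuples in
positive characteristic, and for Frobenius traces.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group, taken in its split form over $\ZZ$.
A $G$-local system on $\PP^1\setminus\{x_1,\dots,x_r\}$ with local monodromy in
the conjugacy classes $C_1,\dots,C_r$ amounts to a $G$-orbit in the variety
\[
\Sigma=\{(g_1,\dots,g_r)\in C_1\times\dots\times C_r\mid g_1\cdots g_r=1\}.
\]
We call the local system, and its tuples, \emph{rigid} if this orbit is open in
$\Sigma$. This holds whenever the first parabolic cohomology of the adjoint
local system vanishes \cite{Weil}. For a complex tuple with finite centralizer
in a semisimple group, rigidity is equivalent to
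\begin{equation}\label{dim}
\sum_{i=1}^r\dim C_i=2\dim G,
\end{equation}
cf.~\cite{SV}. A rigid local system with quasi-unipotent local monodromy is
defined over a number field. This article is concerned with the question of
which number fields are needed.

For $G=\mathrm{GL}_n$ the answer is due to N.~Katz \cite{Katz}. An irreducible
rigid local system whose local eigenvalues are $N$-th roots of unity is motivic,
it is integral, and its traces lie in $\QQ(\zeta_N)$. The first two assertions
have been extended to all $G$, by F\ae rgeman \cite{Faergeman} and by Klevdal and
Patrikis \cite{KP}, respectively. Neither extension identifies the number field,
and to our knowledge the third assertion has remained open for general $G$.
For $\mathrm{GL}_n$ it follows from the middle convolution algorithm, or from the
fact that the local system is determined by its local monodromy. For general $G$
no such algorithm is known, and uniqueness fails. We prove the following
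(cf.~Thm.~\ref{main}):

\begin{thm}\label{intro}
Let $\mathcal L$ be a rigid complex $G$-local system on
$\PP^1\setminus\{x_1,\dots,x_r\}$ such that the $N$-th power of each local
monodromy is unipotent. Let $M=e(G)\lcm(2,N)$, where $e(G)$ is the divisor of the
order of the Weyl group $W$ defined in Section~\ref{lattices}.
\begin{itemize}
\item The isomorphism class of $\mathcal L$ is fixed by $\Aut(\CC/\QQ(\zeta_M))$.
\item In every representation of $G$, the traces of the monodromy lie in
$\QQ(\zeta_M)$. They lie in $\ZZ[\zeta_M]$ if the monodromy is contained in no
proper parabolic subgroup.
\item The monodromy group is conjugate to a subgroup of $G(\QQ^{\rm ab})$.
\end{itemize}
Similarly, let $\nabla$ be a rigid $G$-connection on the punctured line, with
arbitrary irregular singularities, such that the $N$-th power of each formal
monodromy is unipotent. Then the equivalence class of its Stokes data is fixed by
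$\Aut(\CC/\QQ(\zeta_{2N|W|}))$ and has a representative with entries in
$G(\QQ^{\rm ab})$.
\end{thm}

One has $e(\mathrm{GL}_n)=1$, which gives back the field of Katz, and $e(G)$
divides $60$ for every simply connected simple group. The factor $e(G)$ cannot be
omitted, even for $G_2$ (Section~\ref{G2}); we do not claim that it is optimal.
The theorem has no analogue in higher dimension, since every totally real field
of degree at least $2$ is the trace field of a rigid local system on a Hilbert
modular variety. Versions over finite fields are given in Cor.~\ref{finite} and
Cor.~\ref{frob}.

We show in fact that every irreducible component of $\Sigma$ is defined over the
field obtained from the local eigenvalues, and from $-1$, by extracting $e(G)$-th
roots. The permutation representation of the Galois group on the components is
embedded into the cohomology of an auxiliary variety, and this variety is cut into
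pieces built from affine spaces and split tori. The second step adapts the cell
decomposition of $\mathrm{GL}_n$-character varieties by Mellit \cite{Mellit} (see
also \cite{Su}), which builds on Deodhar \cite{Deodhar}. The use of an extra
puncture with trivial monodromy, together with the Springer sheaf, is also
Mellit's. The first step combines the argument of Borho and MacPherson \cite{BM}
with the lifting of cycles to intersection homology \cite{BBFGK,Weber}. For
general $G$, the point counts of \cite{KNWG} treat generic regular semisimple
classes. No genericity or regularity is assumed here.

Thm.~\ref{intro} concerns the field of coefficients only. It leaves open whether
a rigid $\ell$-adic $G$-local system on $\PP^1\setminus\{0,1,\infty\}$ also
descends to the line over $\QQ^{\rm ab}$.

\section{Preliminaries on monodromy and Stokes data}\label{prelim}

Let $\Omega$ be an algebraically closed field of characteristic $0$, or
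$\bar\FF_p$. All varieties are reduced. We fix a split maximal torus $T$ and a
Borel subgroup $B=TU$ of $G$, and write $X_*=X_*(T)$. The root subgroups are
parametrized by $x_\alpha$. For a simple root $\alpha$, let $\dot s_\alpha$ be the
image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the
associated map $\mathrm{SL}_2\to G$. Matrix multiplication gives
\begin{equation}\label{sl2}
x_\alpha(x)\,\dot s_\alpha=x_{-\alpha}(x^{-1})\,\alpha^\vee(x)\,x_\alpha(-x^{-1})
\qquad(x\ne0).
\end{equation}
The group generated by the $\dot s_\alpha$ meets $T$ in the subgroup generated by
the $\alpha^\vee(-1)$. In it we choose a lift $\dot w$ of each $w\in W$, with
$\dot 1=1$.

\begin{defn}\label{datum}
A \emph{local datum} $(H,V_1,\dots,V_m,C)$ consists of a Levi subgroup
$H\supseteq T$ of $G$, the unipotent radicals $V_1,\dots,V_m$ $(m\ge1)$ of
parabolic subgroups with Levi factor $H$, and an $H$-conjugacy class $C$ in
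$N_G(H)$. It is \emph{unramified} if $C\subseteq H$, and \emph{tame} if $H=G$.
In positive characteristic only unramified data are allowed. Given $r$ local
data, we put
\[
X=\Big\{(c_i,v_{ij},h_i)\in\prod_{i=1}^r\Big(G\times\prod_jV_{ij}\times C_i\Big)
\ \Big|\ \mu_1\cdots\mu_r=1\Big\},\qquad
\mu_i=c_i\,v_{i1}\cdots v_{im_i}\,h_i\,c_i^{-1}.
\]
\end{defn}

If all data are tame, then $X\cong G^r\times\Sigma$. In particular, the irreducible
components of $X$ and of $\Sigma$ correspond to each other.

\begin{rem}\label{stokes}
We recall how $X$ describes irregular connections, cf.~\cite{BV,Boalch,BY}. At a
singular point with coordinate $z$, a $G$-connection has a formal fundamental
solution with exponential factor $e^Q$, where
$Q\in\mathrm{Lie}(T)\otimes z^{-1/\nu}\CC[z^{-1/\nu}]$ for some $\nu$. Let $H$ be
the centralizer of $Q$. The formal monodromy $h$ normalizes $H$, and the formal
type is given by $Q$ and the $H$-class $C$ of $h$.

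For a direction $\theta$, let $V_\theta$ be generated by the root subgroups for
which $e^{\alpha(Q)}$ decays near $\theta$. For generic $\theta$ it is the unipotent
radical of a parabolic subgroup with Levi factor $H$. Cut the circle into
sufficiently short arcs at generic directions $\theta_1,\dots,\theta_m$. On each
arc the formal solution lifts to an analytic one, and neighbouring lifts differ by
Stokes matrices $v_j\in V_j:=V_{\theta_j}$. With suitable orientations the local
monodromy is $cv_1\cdots v_mhc^{-1}$, where $c$ is a connection matrix.

The solution at the base point can be changed by $G$, the formal solution by $H$,
and its lift on an arc $I$ by $\bigcap_{\theta\in I}V_\theta$. These changes form a
connected linear algebraic group $\mathcal G$, which is defined over $\QQ$ and acts
by formulae defined over $\QQ$. By the irregular Riemann--Hilbert correspondence,
the $\mathcal G$-orbits in $X$ are the isomorphism classes of connections with the
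given formal types. We call a connection \emph{rigid} if its orbit is open, i.e.,
if it has no nontrivial deformation with the same formal types.
\end{rem}

Consider a local datum, and put $B_H=B\cap H$, $U_H=U\cap H$. By
\cite[7.5]{Steinberg}, the semisimple parts of the elements of $C$ are
$H$-conjugate to an element $s$ which normalizes $T$ and $B_H$. We write
\[
s=\dot wt\quad(w\in W,\ t\in T),\qquad T_s=\{s^{-1}\tau s\tau^{-1}\mid\tau\in T\}.
\]
Since $T=(T^w)^\circ T_s$, we can arrange by $T$-conjugation that $t$ commutes with
$\dot w$. We fix such an $s$, and call the values $\chi(t)$, $\chi\in X^*(T)$, the
\emph{eigenvalues} of the datum. For an unramified datum, $w=1$ and $T_s=1$.

\begin{rem}\label{orders}
Suppose that the elements of $C$ have unipotent $N$-th power, so that $s^N=1$. In
the unramified case the eigenvalues are $N$-th roots of unity. In general
$t^N=\dot w^{-N}$ has order at most $2$, so they are $2N$-th roots of unity.
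\end{rem}

\section{Coroot lattices and their torsion}\label{lattices}

Let $e(G)$ be the least positive integer which kills the torsion of $X_*/\Lambda$
for every sublattice $\Lambda$ spanned by coroots. The following table bounds it
for some groups, with $E_6$ and $E_7$ simply connected:
\[
\begin{array}{|c||c|c|c|c|c|}\hline
G&\mathrm{GL}_n,\ \mathrm{SL}_n&\mathrm{Sp}_{2n},\ \mathrm{SO}_n,\ \mathrm{Spin}_n
&G_2,\ E_6&F_4,\ E_7&E_8\\ \hline
e(G)\text{ divides}&1&2&6&12&60\\ \hline
\end{array}
\]
Indeed, assume that the derived group is simply connected, and let $R$ be the
system of coroots lying in $\QQ\Lambda$. It is a parabolic subsystem, so the
torsion of $X_*/\Lambda$ is $\ZZ R/\Lambda$. We may treat the irreducible factors
of $R$ separately. A character of $\ZZ R/\Lambda$ comes from a real linear form
which is integral on a spanning subset of $R$, that is, from a vertex of an
alcove. Its order is therefore $1$ or a coefficient of the highest root of $R$.
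This gives all entries except $\mathrm{SO}_n$. There $X_*/\Lambda$ has generators
$\epsilon_i$ and relations of the form $\epsilon_i=\pm\epsilon_j$ or
$2\epsilon_i=0$, so it is a sum of copies of $\ZZ$ and $\ZZ/2$.

From now on we fix $r$ local data, with elements $s_i=\dot w_it_i$ as above. Let
$\Lat$ be the set of all sums, possibly empty, of lattices $\ZZ\alpha^\vee$ and
$yX_*(T_{s_i})$, where $\alpha$ is a root and $y\in W$. It is stable under $W$. Put
\[
e=e(G)\ \text{ if all data are unramified},\qquad e=|W|\ \text{ otherwise}.
\]

\begin{lem}\label{torsion}
For $\Lambda\in\Lat$, the torsion of $X_*/\Lambda$ is killed by $|W|$ and by $e$.
\end{lem}

\begin{proof}
Let $W'$ be generated by the reflections $s_\alpha$ and the elements $yw_iy^{-1}$
which belong to the summands of $\Lambda$. Then $\Lambda$ contains
$\sum_{w\in W'}(1-w)X_*$ with finite index. If $x\in X_*\cap\QQ\Lambda$, it follows
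that $\sum_{w\in W'}wx=0$, and hence $|W'|x=\sum_{w\in W'}(1-w)x\in\Lambda$. In the
unramified case $\Lambda$ is spanned by coroots, and the definition of $e(G)$
applies.
\end{proof}

Let $\Gamma\subseteq\Omega^\times$ be the group generated by $-1$ and the
eigenvalues of the $r$ data. Let
\begin{equation}\label{field}
k=\text{the subfield of $\Omega$ generated by }\{z\in\Omega^\times\mid z^e\in\Gamma\}.
\end{equation}
This field is perfect and finitely generated. The subgroup $A=X_*\otimes\Gamma$ of
$T(k)$ is $W$-stable and contains the $t_i$ and the $\alpha^\vee(-1)$. Hence
$N_A=\bigcup_w\dot wA$ is a subgroup of $G(k)$, and it contains the $s_i$.

\section{The cell decomposition}\label{cells}

In this section, varieties and morphisms are defined over $k$. Fix a prime $\ell$
which is invertible in $k$, and write $H^i_c(Z)=H^i_c(Z_{\bar k},\Ql)$. We say that
$Z$ is \emph{of Tate type} if every composition factor of every
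$\Gal(\bar k/k)$-module $H_c^i(Z)$ has the form $\Ql(j)$. Split tori are of Tate
type. So is a variety with a finite stratification by varieties of Tate type.
Moreover, $Z$ is of Tate type if and only if $Z\times\Aff^1$ is.

\begin{defn}
A morphism $\phi:Z\to G$ is \emph{elementary} if $Z\cong\Aff^a\times S$ for a split
torus $S$, and if there are $n\in N_A$ and a homomorphism $\lambda:S\to T$ with
$\lambda_*X_*(S)\in\Lat$ such that
\[
\phi(\xi,z)\in U\,n\lambda(z)\,U\qquad\text{for all }(\xi,z)\in\Aff^a\times S.
\]
The \emph{admissible} morphisms form the smallest class which contains the
elementary ones and obeys the following rules:
\begin{enumerate}
\item[(a)] $\phi$ is admissible if its restrictions to a closed subvariety and to
the complement are admissible.
\item[(b)] $\phi$ is admissible if its composition with the projection
$Z\times\Aff^1\to Z$ is admissible.
\end{enumerate}
\end{defn}

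By induction over the rules, the converse of (b) holds, and admissibility is
preserved when $\phi$ is multiplied on the right by a morphism $Z\to U$ or by an
element of $A$.

\begin{lem}\label{adm}
Let $\phi:Z\to G$ be admissible. Then the following hold:
\begin{enumerate}
\item[(i)] For $n\in N_A$, the morphism $Z\times U\to G$,
$(\zeta,u)\mapsto\phi(\zeta)un$, is admissible.
\item[(ii)] For a split torus $S'$ and a homomorphism $\lambda':S'\to T$ with
$\lambda'_*X_*(S')\in\Lat$, the morphism $\phi\cdot\lambda':Z\times S'\to G$ is
admissible.
\item[(iii)] The variety $\phi^{-1}(U)$ is of Tate type.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for a simple root $\alpha$, the morphism
\[
\psi:Z\times\Aff^1\to G,\qquad(\zeta,x)\mapsto\phi(\zeta)\,x_\alpha(x)\,\dot s_\alpha,
\]
is admissible. This assertion, like (ii) and (iii), is compatible with the rules
(a) and (b). So we may assume that $\phi$ is elementary. It then takes values in one
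Bruhat cell, and hence $\phi=u_1n\lambda(z)u_2$ with morphisms $u_1,u_2:Z\to U$.
Write $u_2=x_\alpha(\gamma)u_2'$, where $\gamma$ is a regular function on $Z$ and
$u_2'$ lies in the unipotent radical of the minimal parabolic subgroup of $\alpha$.
This radical is normalized by $x_\alpha(x)\dot s_\alpha$. In the new coordinate
$x'=\alpha(\lambda(z))(x+\gamma)$ we therefore have
\[
\psi\in U\,n\,x_\alpha(x')\,\dot s_\alpha\cdot s_\alpha(\lambda(z))\,U.
\]
Let $y\in W$ be the image of $n$. If $y\alpha>0$, then $nx_\alpha(x')\in Un$, so
$\psi$ is elementary, with data $n\dot s_\alpha$ and $s_\alpha\circ\lambda$. If
$y\alpha<0$, the same holds on the closed subvariety $x'=0$. On its complement,
\eqref{sl2} and $-y\alpha>0$ give
\[
\psi\in U\,n\,\alpha^\vee(x')\,s_\alpha(\lambda(z))\,U.
\]
This is elementary as well, with torus $\mathbb G_m\times S$ and lattice
$\ZZ\alpha^\vee+s_\alpha\lambda_*X_*(S)$.

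For (i), write $n=\dot s_{\alpha_1}\cdots\dot s_{\alpha_b}a$ with a reduced word and
$a\in A$. The factorization
\[
un=x_{\alpha_1}(\xi_1)\dot s_{\alpha_1}\cdots x_{\alpha_b}(\xi_b)\dot s_{\alpha_b}\,a\,u',
\qquad u'\in U\cap n^{-1}Un,
\]
identifies $U$ with $\Aff^b\times(U\cap n^{-1}Un)$, and the second factor is an
affine space. So (i) follows from $b$ applications of the first step.

For elementary $\phi$, assertion (ii) is clear, and
$\phi^{-1}(U)=\Aff^a\times\{z\mid n\lambda(z)=1\}$. This is empty unless $n\in A$.
In suitable coordinates on $S$ and $T$ we have
$\lambda(z)=(z_1^{e_1},\dots,z_b^{e_b},1,\dots,1)$, and $e_j\mid e$ by
Lemma~\ref{torsion}. The coordinates of $n^{-1}$ lie in $\Gamma$. By \eqref{field},
the coordinates $z_1,\dots,z_b$ of every solution lie in $k$. The solutions
therefore form a finite disjoint union of split tori, which proves (iii).
\end{proof}

\begin{prop}\label{tate}
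Let $Z_i=G\times\prod_jV_{ij}\times s_iT_{s_i}U_{H_i}$, and let $\mu_i:Z_i\to G$ be
given by the formula in Def.~\ref{datum}. Then
\[
Y'=\{\zeta\in Z_1\times\dots\times Z_r\mid\mu_1(\zeta_1)\cdots\mu_r(\zeta_r)\in U\}
\]
is of Tate type.
\end{prop}

\begin{proof}
The map from a point to $1\in G$ is elementary. By Lemma~\ref{adm}(iii), it suffices
to show that $\phi\cdot\mu_i:Z\times Z_i\to G$ is admissible whenever $\phi:Z\to G$
is. We drop the index $i$ from the local datum, and write $h=us\tau$ with
$u\in U_H$ and $\tau\in T_s$.

Each $U_j=V_jU_H$ is a maximal unipotent subgroup of $G$ normalized by $T$. As
$U_H$ normalizes all $V_j$, a product $u_1\cdots u_m$ with $u_j\in U_j$ can be
rewritten as $v_1\cdots v_mu$ by moving the $U_H$-components to the right. This
identifies $\prod_jU_j$ with $\prod_jV_j\times U_H\times U_H^{m-1}$. By rule (b) we
may thus replace $v_1\cdots v_mu$ by $u_1\cdots u_m$.

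Next, we stratify the factor $G$ by the cells $U\dot yTU_1$, $y\in W$. The product
map from $U\times T\times U_1$ onto such a cell is a trivial fibration in affine
spaces. By rules (a) and (b) we may put $c=a\dot yt'b$, with independent variables
$a\in U$, $t'\in T$ and $b\in U_1$. The morphism to be considered is now
\[
\phi\cdot a\,\dot y\,t'\,(bu_1)\,u_2\cdots u_m\,s\,\tau\,b^{-1}\,t'^{-1}\,\dot y^{-1}\,a^{-1}.
\]
The last factor $a^{-1}$ can be omitted. We take $bu_1$ as a variable in place of
$u_1$, and move the elements of $T$ to the right. The latter operation conjugates
the unipotent variables by elements of $T$, which is again a change of variables.
We arrive at
\[
\phi\cdot\big(a\,\dot y\,u_1'\cdots u_m'\,s\,b'\,\dot y^{-1}\big)\cdot
y\big(s^{-1}t's\,t'^{-1}\tau\big),
\]
with independent variables $a\in U$, $u_j'\in U_j$, $b'\in U_1$, $t'\in T$ and
$\tau\in T_s$.

Every $U_j$ is conjugate to $U$ under $N_A$. So the middle term is a product of
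factors $un$ as in Lemma~\ref{adm}(i). The last term is a homomorphism
$T\times T_s\to T$ with lattice $yX_*(T_s)\in\Lat$, to which Lemma~\ref{adm}(ii)
applies.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
Let $X$ be the variety attached to $r$ local data for a connected reductive group
$G$ over $\Omega$, and let $k$ be the field \eqref{field}. Then every irreducible
component of $X$ is defined over $k$. In particular, the orbit of a rigid tuple,
or of the Stokes data of a rigid connection, is defined over $k$.
\end{thm}

\begin{proof}
Put $\mathbf H=G\times H_1\times\dots\times H_r$ and $\mathbf s=(1,s_1,\dots,s_r)$.
Consider the $k$-morphism
\[
f=(\mu_1\cdots\mu_r,\,h_1,\dots,h_r):\quad
Y=\prod_i\Big(G\times\prod_jV_{ij}\times s_iH_i\Big)\longrightarrow\mathbf s\mathbf H .
\]
Then $X$ is the inverse image of the $\mathbf H$-conjugacy class
$\{1\}\times C_1\times\dots\times C_r$, whose elements have semisimple part
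conjugate to $\mathbf s$. The morphism $f$ is equivariant for conjugation on
$\mathbf s\mathbf H$ and for the action
\[
(a_0,a_1,\dots,a_r)\cdot(c_i,v_{ij},h_i)
=(a_0c_ia_i^{-1},\,a_iv_{ij}a_i^{-1},\,a_ih_ia_i^{-1})
\]
of $\mathbf H$ on $Y$. The variety $\tilde Y$ which Prop.~\ref{transfer} attaches to
$f$ is therefore $\mathbf H\times^{B_{\mathbf H}}Y'$, where
$Y'=f^{-1}(\mathbf sT_{\mathbf s}U_{\mathbf H})$ is the variety of
Prop.~\ref{tate}. Over each Bruhat cell of $\mathbf H/B_{\mathbf H}$ it is the
product of $Y'$ with an affine space. Hence $\tilde Y$ is of Tate type.

By Prop.~\ref{transfer}, the composition factors of the permutation modules
$\Ql[I_\delta]$ defined there are powers of the cyclotomic character. They have
finite order, whereas the cyclotomic character of the finitely generated field $k$
has infinite order. So they are trivial, and $\Gal(\bar k/k)$ acts trivially on
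each $I_\delta$. Every irreducible component of $X$ belongs to one of these sets,
and is thus defined over the perfect field $k$.

Finally, an open orbit of a connected group is the unique dense orbit in an
irreducible component. So it is defined over $k$ as well.
\end{proof}

We draw the consequences for the various coefficient fields in the following
subsections.

\subsection{The complex case}
We prove Thm.~\ref{intro}. By Rem.~\ref{orders} we have $k\subseteq\QQ(\zeta_M)$ for
unramified data, and $k\subseteq\QQ(\zeta_{2N|W|})$ in general. Thm.~\ref{main} gives
the invariance of the isomorphism classes. Every representation of the split group
$G$ is defined over $\QQ$. So the traces of the monodromy are fixed by
$\Aut(\CC/\QQ(\zeta_M))$, and lie in $\QQ(\zeta_M)$.

The orbit is a homogeneous space over $\QQ^{\rm ab}$ under a connected linear
algebraic group. The field $\QQ^{\rm ab}$ has dimension at most $1$, so such a space
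has a rational point \cite[II.3.3 and III.2.4]{Serre}. This gives the
representatives with entries in $G(\QQ^{\rm ab})$.

Assume now that the monodromy lies in no proper parabolic subgroup. Then its
centralizer is finite modulo the centre. So the product map from $\prod C_i$ to a
coset of the derived group is smooth at the given tuple, and openness of the orbit
implies cohomological rigidity. The image of the monodromy in $G/[G,G]$ is
generated by finitely many elements of finite order, and hence is finite. By
\cite[Thm.~1.2]{KP}, a $G$-irreducible, cohomologically rigid local system with
quasi-unipotent local monodromy and finite abelianization is conjugate into
$G(\mathcal O_L)$ for a number field $L$. The traces are therefore algebraic
integers, and lie in $\ZZ[\zeta_M]$. \qed

\subsection{The case of finite groups of Lie type}
The following statement holds for all primes, including those which divide the
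orders of the $g_i$.

\begin{cor}\label{finite}
Let $(g_1,\dots,g_r)$ be a rigid tuple in $G(\bar\FF_p)$ such that all $g_i^N$ are
unipotent. Let $q>1$ be a power of $p$ which is congruent to $1$ modulo the
prime-to-$p$ part of $M=e(G)\lcm(2,N)$. Then the tuple is conjugate to a tuple in
$G(\FF_q)$.
\end{cor}

\begin{proof}
Here $k\subseteq\FF_q$. By Thm.~\ref{main} the orbit is defined over $\FF_q$, and by
Lang's theorem it has a rational point.
\end{proof}

In particular, such a tuple can generate $G(\FF_{p^n})$ only if $p^n\le q$. This
makes explicit the finiteness statement of Larsen, Lubotzky and Marion
\cite[Thm.~1.7]{LLM} for split groups, whose proof shows that the generating
triples in question are rigid.

\subsection{The $\ell$-adic case}
For local systems on the line over a finite field, the field $\QQ(\zeta_M)$ also
contains the Frobenius traces.

\begin{cor}\label{frob}
Let $G$ be simple of adjoint type, let $\mathcal U\subseteq\PP^1_{\FF_q}$ be a dense
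open subscheme, and let $\ell\nmid q$. Let
$\rho:\pi_1(\mathcal U)\to G(\bar\QQ_\ell)$ be continuous and tamely ramified, with
Zariski dense geometric monodromy. Suppose that the geometric local monodromies
satisfy \eqref{dim} and have unipotent $N$-th powers. Then the characteristic
polynomials of all Frobenius elements under $\Ad\rho$ have coefficients in
$\QQ(\zeta_M)$, where $M=e(G)\lcm(2,N)$.
\end{cor}

\begin{proof}
The tame geometric fundamental group is topologically generated by generators of
inertia groups with product $1$. Their images form a rigid tuple, by \eqref{dim}.
Let $\sigma\in\Gal(\bar\QQ_\ell/\Ql(\zeta_M))$. By Thm.~\ref{main}, a conjugate of
$\sigma\circ\rho$ agrees with $\rho$ on the geometric fundamental group. This
subgroup is normal and its image has trivial centralizer, so the two homomorphisms
agree on $\pi_1(\mathcal U)$. Hence
\begin{equation}\label{local}
\text{all characteristic polynomials of $\Ad\rho$ have coefficients in }\Ql(\zeta_M).
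\end{equation}

The sheaf $\Ad\rho$ is irreducible with trivial determinant. By
\cite[Thm.~VII.6]{Lafforgue} it is pure, the coefficients of its Frobenius
polynomials generate a number field $E$, and it has a companion for every embedding
$\iota:E\to\bar\QQ_{\ell'}$ with $\ell'\nmid q$. Companions have the same monodromy
group, in the same representation \cite{Chin,Drinfeld}. So this companion is
$\Ad\rho_\iota$ for a homomorphism $\rho_\iota$ with dense image in $G$. Its
geometric monodromy is dense too, being normal with abelian quotient.

At each puncture, the semisimplified local representations of companions
correspond \cite[Thm.~9.8]{D73}. By purity they determine the Jordan form of the
unipotent part of the local monodromy \cite[Thm.~1.8.4]{D80}. Thus $\rho_\iota$ is
tame and satisfies the hypotheses of the corollary with the same $N$. Applying
\eqref{local} to all $\rho_\iota$, we see that every prime $\ell'\equiv1\bmod M$ with
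$\ell'\nmid q$ splits completely in $E$. By Chebotarev's theorem,
$E\subseteq\QQ(\zeta_M)$.
\end{proof}

\subsection{The case $G=G_2$}\label{G2}
We show that $\QQ(\zeta_M)$ cannot be replaced by $\QQ(\zeta_N)$. Let $N\ge8$ be even
and let $x=\zeta_{2N}$. By a theorem of Dettweiler and Reiter
\cite[Thm.~1.3.1]{DR10}, there are elements $a,b,c$ of
$G_2(\CC)\subset\mathrm{GL}_7(\CC)$ with $abc=1$ which generate a dense subgroup,
where $a$ is an involution, $b$ is unipotent with Jordan blocks of sizes $3,2,2$,
and $c$ has the eigenvalues $x^j$, $|j|\le3$. As in \cite[Section~5.2]{DR14}, we form
the quadratic pullback $(aba,\,b,\,c^2)$. It generates a dense subgroup, and its
classes have dimensions $8$, $8$ and $12$. So it is rigid, and its entries have
unipotent $N$-th powers.

Choose $\sigma\in\Aut(\CC/\QQ(\zeta_N))$ with $\sigma(x)=-x$, and suppose that
$\sigma$ fixes the orbit of this triple. Then the composite $\sigma'$ of $\sigma$
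with a suitable inner automorphism fixes $aba$ and $b$. Both $a$ and $\sigma'(a)$
interchange these two elements, whose common centralizer is trivial. So $\sigma'$
fixes $a$, and hence $c$. This is impossible, because $-x$ is not an eigenvalue
of $c$.

\appendix
\section{Springer sheaves and irreducible components}

Let $H$ be a split connected reductive group over a perfect field $k$, with Borel
subgroup $B_H=TU_H$. We assume that $H$ is the identity component of a linear
algebraic group, and that $s$ is a semisimple $k$-point of that group which
normalizes $T$ and $B_H$. In positive characteristic we assume $s\in H$. Define
$T_s$ as in Section~\ref{prelim}. The set $sT_sU_H$ is stable under conjugation by
$B_H$. Put
\[
\tilde H=\{(h,xB_H)\in sH\times H/B_H\mid x^{-1}hx\in sT_sU_H\}.
\]
This variety is smooth and irreducible of dimension $n=\dim H-\dim T^s$, where $T^s$
is the centralizer of $s$ in $T$. The projection $\pi:\tilde H\to sH$ is proper.

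\begin{lem}\label{semismall}
The image $F$ of $\pi$ consists of the elements of $sH$ whose semisimple part is
$H$-conjugate to $s$. It is a finite union of $H$-classes. Over a class of
dimension $c$, the fibres of $\pi$ have dimension $(n-c)/2$.
\end{lem}

\begin{proof}
An element of $sT_sU_H$ is $T$-conjugate to an element of $sU_H$, and the semisimple
part of the latter is $U_H$-conjugate to $s$.

Conversely, let $h=su$ be a Jordan decomposition with $u\in H$. Then $u$ lies in the
reductive group $L=C_H(s)^\circ$, which has rank $\dim T^s$ and finitely many
unipotent classes. The $s$-stable Borel subgroups of $H$ form finitely many
$L$-orbits, each of which is a copy of the flag variety of $L$,
cf.~\cite[\S\S7--8]{Steinberg}. The fibre $\pi^{-1}(h)$ is contained in the union of
the $u$-fixed loci of these orbits, and it contains the $u$-fixed locus of the orbit
of $B_H$. By the dimension formula for Springer fibres
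\cite[II.10.15]{Spaltenstein}, its dimension is $(\dim C_L(u)-\dim T^s)/2$. The class
of $h$ has dimension $c=\dim H-\dim C_L(u)$, and the claim follows.
\end{proof}

Fix a class in $F$, of dimension $c$, and put $d=(n-c)/2$. Let $C$ be the union of
all classes of dimension $c$ in $F$. This is a smooth, locally closed
$k$-subvariety, in which each class is open and closed.

\begin{prop}\label{transfer}
Let $f:Y\to sH$ be a morphism of $k$-varieties, and put
$\tilde Y=Y\times_{sH}\tilde H$. Let $I_\delta$ be the set of irreducible components
of dimension $\delta$ of $f^{-1}(C)_{\bar k}$. Then there is an injective
homomorphism of $\Gal(\bar k/k)$-modules
\[
\Ql[I_\delta](-\delta-d)\longrightarrow H_c^{2\delta+2d}(\tilde Y).
\]
\end{prop}

\begin{proof}
We work over $\bar k$. Let $j:C\to sH$ be the inclusion. The subvariety $\pi^{-1}(C)$
has codimension $d$ in $\tilde H$. Its cycle class is a Galois-invariant element of
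$H^{2d}(C,j^!R\pi_*\Ql(d))$, which is nonzero on each class in $C$. By adjunction it
gives a Galois-invariant morphism
\[
\kappa:j_!\Ql\longrightarrow R\pi_*\Ql(d)[2d].
\]
Let $Y^\circ\subseteq f^{-1}(C)$ be the open set of points which lie on a component
in $I_\delta$ and on no other component. Then
$H_c^{2\delta}(Y^\circ)=\Ql[I_\delta](-\delta)$. Extension by zero, $f^*\kappa$ and
proper base change give Galois-equivariant maps
\begin{equation}\label{composite}
H_c^{2\delta}(Y^\circ)\longrightarrow H_c^{2\delta}(Y,f^*j_!\Ql)
\longrightarrow H_c^{2\delta+2d}(\tilde Y)(d).
\end{equation}
We have to show that the composite is injective. For this we may forget the Galois
action and the twists.

By Lemma~\ref{semismall} and the decomposition theorem \cite{BBD},
$P=R\pi_*\Ql[n]$ is a semisimple perverse sheaf. Put $K=(j_{!*}\Ql[c])[-c]$. Since
$K[c]$ is the largest semisimple quotient of ${}^pH^0(j_!\Ql[c])$, the morphism
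$\kappa[c]$ factors through a morphism $K[c]\to P$. Its source is a sum of pairwise
non-isomorphic simple perverse sheaves, one for each class in $C$, and it is nonzero
on each of them. So it is a split monomorphism. The injectivity of
\eqref{composite} is thereby reduced to that of
\begin{equation}\label{toIC}
H_c^{2\delta}(Y^\circ)\longrightarrow H_c^{2\delta}(Y,f^*K).
\end{equation}

For the closure of each class in $C$, choose an alteration by a smooth irreducible
variety \cite{dJ}. Let $\varpi:\hat C\to\bar C$ be the disjoint union of these
alterations. By the decomposition theorem, applied to each of them, $K$ is a direct
summand of $R\varpi_*\Ql$. The inverse image of each class is irreducible. So, over
each class, the inclusion of $K$ is a nonzero multiple of the adjunction map
$\Ql\to R\varpi_*\Ql$, and we normalize these multiples to be $1$. Put
$\hat Y=Y\times_{sH}\hat C$. The composite of \eqref{toIC} with
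$H_c^{2\delta}(Y,f^*K)\to H_c^{2\delta}(\hat Y)$ is then the pullback to the inverse
image of $Y^\circ$, followed by extension by zero.

For $Z\in I_\delta$, choose a closed irreducible subvariety $\hat Z\subseteq\hat Y$ of
dimension $\delta$ which dominates the closure of $Z$. Restriction to $\hat Z$ gives
a linear form
\[
H_c^{2\delta}(Y^\circ)\longrightarrow H_c^{2\delta}(\hat Y)
\longrightarrow H_c^{2\delta}(\hat Z)\cong\Ql .
\]
It sends the basis vector of $Z$ to the degree of $\hat Z$ over $Z$, and all other
basis vectors to $0$. Hence \eqref{toIC} is injective.
\end{proof}

\end{document}
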